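# The Poisson center and maximal Poisson commutative subalgebras of nilpotent Lie algebras of dimension at most seven, without classification

Claude

*Autonomous unpublished manuscript*

**Key words:** Poisson center, Poisson commutative subalgebra, nilpotent Lie algebra, enveloping algebra.
**AMS classification:** 17B35, 17B63.

**Abstract.** Ooms determined the Poisson center of every indecomposable complex nilpotent Lie algebra of dimension at most seven. For each he also found a polynomial, maximal Poisson commutative subalgebra, and he verified Milovanov's conjecture. His proof runs through a list of 159 cases and uses computer algebra. We give a short proof that needs neither. The commutative subalgebra is the centralizer of a largest abelian ideal. The generators of the center come from formulas in the structure constants, which reduce to classical covariants of binary forms when there is an abelian ideal of codimension one.

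## 1. Introduction

**1.1.** Throughout, $k$ is an algebraically closed field of characteristic zero and $\mathfrak g$ is a nilpotent Lie algebra over $k$, of dimension $n$ and with center $Z$. We write $S(\mathfrak g)$ and $U(\mathfrak g)$ for its symmetric and enveloping algebras, $R(\mathfrak g)$ and $D(\mathfrak g)$ for their fields of fractions, and $s:S(\mathfrak g)\to U(\mathfrak g)$ for the symmetrization. The Poisson center is $Y=S(\mathfrak g)^{\mathfrak g}$.

Let $B=([e_j,e_l])$ be the structure matrix in a basis of $\mathfrak g$. The index of $\mathfrak g$ is $i=n-\operatorname{rank}B$, and we put $c=(n+i)/2$. We denote by $p$ the gcd of the Pfaffians of the principal submatrices of $B$ of size $\operatorname{rank}B$. A Poisson commutative subalgebra of $S(\mathfrak g)$ is *complete* if its transcendence degree is $c$, and *strongly complete* if it is also maximal.

**1.2.** The main result of [O2], which finishes the work begun in [O1], concerns indecomposable $\mathfrak g$ with $n\le7$ and $k=\mathbb C$. It gives generators of $Y$ and a polynomial, $\mathfrak g$-stable, strongly complete subalgebra, and carries both over to $U(\mathfrak g)$. It also confirms Milovanov's conjecture for these algebras: some complete subalgebra is generated in degrees at most two. We prove it in the following form, for decomposable algebras as well. Numbers such as #136 refer to the list in [O2].

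**Theorem 1.** *Let $n\le 7$. Exactly one of the following holds.*

1. *$i=\dim Z$. Then $Y=S(Z)$.*

2. *$i=\dim Z+1$. Then $Y=S(Z)[w]$ is a polynomial algebra, with $w$ as follows. Let $t_1,\dots,t_r$ be a basis of a complement of $Z$, and let $B_j$ be its structure matrix with row and column $j$ deleted. Then*
$$\partial w/\partial t_j=(-1)^j\operatorname{Pf}(B_j)/p,\qquad w|_{t=0}=0 .$$

3. *$i=n-2\ge\dim Z+2$. Then $\mathfrak g$ has an abelian ideal of codimension one. The algebra $Y$ is not polynomial, and it is generated by $Z$ and the covariants in one line of the table in 2.1.*

4. *$n=7$, $i=3$ and $Z=kz$. Formulas (3) and (4) of 3.2 give homogeneous invariants $F,G$ of degrees $\alpha\in\{2,3\}$ and $\beta\geq2$. If $\alpha=\beta=2$, then $Y=k[z,F,G]$ is polynomial. Otherwise $Y=k[z,F,G,H]$ is not polynomial, and has the single defining relation*
$$z^{e}H=G^\alpha-F^\beta-\sum_{\alpha j+\beta l<\alpha\beta}c_{jl}\,z^{\alpha\beta-\alpha j-\beta l}F^jG^l,\qquad e=\alpha+\beta-4+\deg p .$$
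*The constants $c_{jl}$ are found by cancelling leading forms, as in Lemma 4.*

**Theorem 2.** *Let $n\le7$, let $\mathfrak a$ be an abelian ideal of largest dimension, and let $M$ be the Poisson centralizer of $\mathfrak a$ in $S(\mathfrak g)$.*

1. *Either $M=S(\mathfrak a)$, or $M=S(\mathfrak a)[u]$ with $u$ given by formula (2) of 3.1 and $\deg u\le3$. The algebra $M$ is polynomial and strongly complete, and $\{\mathfrak g,M\}\subset M$. Its field of fractions is a maximal Poisson commutative subfield of $R(\mathfrak g)$.*

2. *$S(\mathfrak g)$ has a polynomial, strongly complete subalgebra generated in degrees at most two. In particular, Milovanov's conjecture holds for $\mathfrak g$.*

3. *The map $s$ restricts to algebra isomorphisms $Y\to Z(U(\mathfrak g))$ and $M\to N:=s(M)$. The algebra $N$ is maximal commutative in $U(\mathfrak g)$, and $[\mathfrak g,N]\subset N$. Its field of fractions is a maximal subfield of $D(\mathfrak g)$.*

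4. *Unless $\mathfrak g$ is #135 or #136, one can choose $\mathfrak a$ so that $M$ itself is generated in degrees at most two.*

In [O2] the algebra #134 is a third exception to the last statement.

**1.3.** Besides the classification and machine computation, the proof in [O2] uses the converse sum rule of Joseph and Shafrir [JS], the Jacobian criterion of [PPY] and Vergne's theorem [V]. We replace all of these by two elementary lemmas and a rank estimate. From outside we use only textbook algebra and the three classical facts in 2.1. We do not reprint the list of [O2]. Generators for any entry are obtained by inserting its brackets in the formulas, as in Examples 6 and 7.

**1.4.** The closest later work is [O4]. Following an observation of Rentschler, Ooms proves there that for $n\le7$ there is an abelian subalgebra $\mathfrak h$ of dimension at least $c-1$. He then considers $S(\mathfrak h)Y$, which need not be maximal. Proposition 5 refines that observation, and taking a centralizer makes maximality automatic. In [O3, Theorem 45] he shows that $Y$ is polynomial when $i\le2$, which overlaps with Theorem 1(2). Boyko and Leleka [BL] tabulate functional bases of invariants in dimension seven. They use the classification, and their bases do not in general generate $Y$.

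Lemma 3 is an explicit triangular case of a theorem of Abhyankar, Eakin and Heinzer [AEH], proved by Dixmier's leading coefficient argument [D1]. The estimate in Lemma 4 is a simple case of the inequality of Shestakov and Umirbaev [SU]. The construction in 3.3 generalizes a suggestion of Yakimova recorded in [O2, Example 33].

## 2. Preliminaries and general results

### 2.1 Three classical facts

**(A)** If $\mathfrak h$ is an ideal of $\mathfrak g$ with basis $(b_l)$, then
$$\operatorname{trdeg}S(\mathfrak h)^{\mathfrak g}=\dim\mathfrak h-\operatorname{rank}([e_j,b_l]).$$
In particular $\operatorname{trdeg}Y=i$. This is Rosenlicht's theorem for a unipotent group; see [PV, §§2, 3].

**(B)** The map $s:Y\to Z(U(\mathfrak g))$ is an algebra isomorphism [D2, 4.8.12].

**(C)** Let $D$ be a nilpotent endomorphism of a vector space $V$, extended to a derivation of $S(V)$. To each Jordan chain $a_0,\dots,a_d$, with $Da_j=ja_{j-1}$, attach the binary form $\sum_j\binom dj a_j\xi^{d-j}\eta^j$. By Roberts' theorem [R], evaluation at $(\xi,\eta)=(1,0)$ maps the algebra of joint covariants of these forms isomorphically onto $\ker D$.

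A block of size one just adjoins a variable. For the other blocks we need the following minimal systems of covariants [GY, Chapters V–VIII]. Here $(\ ,\ )_j$ is the $j$-th transvectant, $\lambda$ denotes a linear form, and $\chi=(\varphi,\varphi)_2$.

| Block sizes | Generators | Number |
|---|---|---|
| 4 | $\varphi,\ \chi,\ (\varphi,\chi)_1,\ (\chi,\chi)_2$ | 4 |
| 5 | $\varphi,\ \chi,\ (\varphi,\chi)_1,\ (\varphi,\varphi)_4,\ (\varphi,\chi)_4$ | 5 |
| 3, 2 | $\lambda,\ \varphi,\ \chi,\ (\varphi,\lambda)_1,\ (\varphi,\lambda^2)_2$ | 5 |
| 2, 2, 2 | $\lambda_j$, and $(\lambda_j,\lambda_l)_1$ for $j<l$ | 6 |
| 3, 3 | $\varphi,\ \psi,\ \chi,\ (\psi,\psi)_2,\ (\varphi,\psi)_1,\ (\varphi,\psi)_2$ | 6 |
| 4, 2 | $\lambda$, and $(C,\lambda^j)_j$ for $C$ in the first line, $0\le j\le\operatorname{ord}C$ | 13 |
| 6 | the covariants of the quintic [GY, p. 131] | 23 |

In every line the number of generators exceeds the transcendence degree. In the first five it does so by one, so there is a single relation. The last line is #159, whose generators are also only quoted in [O2].

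### 2.2 Triangular derivations of corank one

**Lemma 3.** *Let $A$ be a polynomial algebra over $k$ and $S=A[t_1,\dots,t_r]$. Let $\mathcal D$ be a set of $A$-derivations of $S$ with $Dt_j\in A[t_1,\dots,t_{j-1}]$ for all $D\in\mathcal D$. Denote by $S^{\mathcal D}$ their common kernel and by $\rho$ the rank of the matrix $(Dt_j)$.*

1. *If $\rho=r$, then $S^{\mathcal D}=A$.*
2. *Suppose $\rho=r-1$ and $S^{\mathcal D}\ne A$. Let $P$ be a solution of the system $\sum_j(Dt_j)P_j=0$ with coprime entries in $S$. Then $S^{\mathcal D}=A[w]$, where*
$$\frac{\partial w}{\partial t_j}=P_j,\qquad w=\int P:=\sum_j t_j\int_0^1P_j(\tau t)\,d\tau. \tag{1}$$
*Moreover $w=at_j+\varphi(t_1,\dots,t_{j-1})$ for some $j$ and some nonzero $a\in A$.*

**Proof.** A polynomial is invariant exactly when its gradient solves the system. This gives (1) of the lemma.

For (2), take $j$ minimal such that $A[t_1,\dots,t_j]$ contains an invariant $w\notin A$, and take $w$ of least degree in $t_j$. On this subring $\partial/\partial t_j$ commutes with $\mathcal D$. Hence $\partial w/\partial t_j$ is invariant, and by minimality it lies in $A$. Thus $w=at_j+\varphi$.

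Subtract $w(0)$ and divide by the gcd of the coefficients in $A$. A common divisor of the partial derivatives of $w$ divides $a$, so it lies in $A$, and it then divides every coefficient of $w$. The gradient of $w$ therefore has coprime entries, and after scaling it equals $P$.

Over the fraction field $K$ of $A$, we may use $w$ and the $t_l$ with $l\neq j$ as coordinates. The gradient of any invariant $f$ is proportional to that of $w$, so $f\in K[w]$. Write $f=f(0)+wf_1$ with $f_1\in K[w]$. Gauss's lemma gives $f_1\in S$, and by induction $f\in A[w]$. ∎

### 2.3 Subalgebras with two generators

For a polynomial $f$ we write $\bar f$ for its leading homogeneous form. If $\bar f$ and $\bar g$ are algebraically dependent, then $\bar f^{\deg g}/\bar g^{\deg f}$ is algebraic over $k$, hence constant. Differential forms are graded by giving $dt_j$ degree one.

**Lemma 4.** *Let $f,g\in k[t_1,\dots,t_r]$ be algebraically independent, of degrees $\alpha,\beta$, with $\alpha$ prime. Assume that $\bar g$ is not a scalar multiple of a power of $\bar f$, and that $\bar f,\bar g$ are algebraically dependent. Then $\gcd(\alpha,\beta)=1$, and after scaling $\bar f=\ell^\alpha$ and $\bar g=\ell^\beta$ with $\ell$ linear.*

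*Starting from $g^\alpha-f^\beta$, cancel the leading form against that of a monomial $f^jg^l$ for as long as possible. The result*
$$h=g^\alpha-f^\beta-\sum_{\alpha j+\beta l<\alpha\beta}c_{jl}f^jg^l$$
*has degree $\alpha\beta-\alpha-\beta+\deg(df\wedge dg)$. The monomials $f^jg^lh^m$ with $l<\alpha$ form a basis of $k[f,g]$, and their leading forms are linearly independent.*

**Proof.** The quotient $\bar f^\beta/\bar g^\alpha$ is constant, so the assumption on $\bar g$ gives $\alpha\nmid\beta$. Thus $\gcd(\alpha,\beta)=1$, and unique factorization gives $\ell$.

Put $\delta=\deg(df\wedge dg)\ge2$. We have
$$df\wedge dh=(\alpha g^{\alpha-1}+\text{terms of lower degree})\,df\wedge dg.$$
Hence $\alpha+\deg h\ge(\alpha-1)\beta+\delta$, and in particular $\deg h>\alpha\beta-\alpha-\beta$. Every integer above $\alpha\beta-\alpha-\beta$ has the form $\alpha j+\beta l$ with $j,l\ge0$. So $\bar h$ is not a multiple of a power of $\ell$, since otherwise the cancellation could continue.

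It follows that $\ell$ and $\bar h$ are algebraically independent. Then $d\bar f\wedge d\bar h\ne0$, and the first inequality is an equality. The stated monomials span $k[f,g]$ because $h$ is monic of degree $\alpha$ in $g$. Their leading forms $\ell^{\alpha j+\beta l}\bar h^m$ are distinct monomials in $\ell$ and $\bar h$. ∎

## 3. Nilpotent Lie algebras of dimension $\le 7$

From now on $n\le7$ and $\mathfrak a$ is an abelian ideal of largest dimension $m$. Let $b_1,\dots,b_m$ be a basis of $\mathfrak a$ and $x_1,\dots,x_q$ a basis of a complement. Let $\rho$ be the rank of the $m\times q$ matrix $C=([b_l,x_j])$.

### 3.1 The subalgebra $M$

**Proposition 5.**

1. *$\mathfrak a$ is its own centralizer in $\mathfrak g$, and $q\le3$.*
2. *If $\rho=1<q$, then $\dim\mathfrak a/Z=1$.*
3. *$\rho\ge q-1$ and $i=n-2\rho$.*

**Proof.** (1) The centralizer of $\mathfrak a$ is an ideal. If it were larger than $\mathfrak a$, Engel's theorem would give an element of it outside $\mathfrak a$ that is central modulo $\mathfrak a$, and so a larger abelian ideal. Therefore $\mathfrak g/\mathfrak a$ acts faithfully on $\mathfrak a$ by strictly triangular matrices, and $q\le m(m-1)/2$. Now $q\ge4$ would force $n\ge8$.

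(2) All rows of $C$ are multiples of one row with coprime entries, homogeneous of degree 0 or 1. In degree 0, a nonzero combination of the $x_j$ would centralize $\mathfrak a$. So the degree is 1, and the rows span a line over $k$.

(3) Since $\rho\geq1$ when $q\geq1$, we only have to exclude $q=3$, $\rho=1$. In that case $\mathfrak a=Z\oplus ky$ and $[\mathfrak g,y]\subset Z$. The elements $z_j=[x_j,y]$ are independent by (1), so $n=7$ and $\dim Z=3$.

The derived algebra centralizes $\mathfrak a$, so $[x_j,x_l]\equiv\gamma_{jl}y \pmod Z$. The Jacobi identity reads $\gamma_{23}z_1+\gamma_{31}z_2+\gamma_{12}z_3=0$. Hence $[\mathfrak g,\mathfrak g]\subset Z$.

The kernel of the bracket $\Lambda^2(\mathfrak g/Z)\to Z$ has dimension at least 3. It therefore contains a nonzero solution $\omega$ of the single quadratic equation $\omega\wedge\omega=0$. Then $\omega=x\wedge x'$, and $Z+kx+kx'$ is an abelian ideal of dimension $5>m$, a contradiction.

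Finally, $B=\begin{pmatrix}0&C\\-C^T&*\end{pmatrix}$ gives $2\rho\le\operatorname{rank}B\le\rho+q\le2\rho+1$, and $\operatorname{rank}B$ is even. ∎

**Proof of Theorem 2(1).** Apply Lemma 3 to $A=S(\mathfrak a)$ and $\mathcal D=\operatorname{ad}\mathfrak a$. If $\rho=q$, then $M=S(\mathfrak a)$. If $\rho=q-1$, then $M=S(\mathfrak a)[u]$ with
$$u=\sum_jP_jx_j,\qquad CP=0,\quad P_j\in S(\mathfrak a)\text{ coprime}. \tag{2}$$
Here $P$ is a vector of signed $\rho\times\rho$ minors divided by their gcd. So $u$ is homogeneous, and $\deg u\le\rho+1\le3$.

In both cases $M$ is a polynomial algebra in $n-\rho=c$ commuting generators. It is maximal because it is the centralizer of its own subset $\mathfrak a$. It is $\mathfrak g$-stable because $\mathfrak a$ is an ideal.

Let $d\in R(\mathfrak g)$ commute with $\mathfrak a$. The elements $f\in S(\mathfrak g)$ with $df\in S(\mathfrak g)$ form a nonzero subspace, on which $\mathfrak a$ acts by commuting locally nilpotent operators. This subspace thus contains a nonzero $f\in M$. Then $df\in M$, so $d$ lies in the fraction field of $M$. ∎

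### 3.2 The Poisson center

**Proof of Theorem 1.** Apply Lemma 3 to $A=S(Z)$ and $\mathcal D=\operatorname{ad}\mathfrak g$, with variables adapted to a flag of ideals. The corank is $i-\dim Z$. If it is 0, we get (1). If it is 1, then $Y\ne A$ by (A), and we get (2), because the signed Pfaffians span the kernel of a skew matrix of corank one.

Now let $i\ge\dim Z+2$. Then $i\ge3$ and $\mathfrak g$ is not abelian, so $\rho$ is 1 or 2.

Suppose $\rho=1$. If $q>1$, Proposition 5 gives $q=2$ and $\dim Z=n-3=i-1$, which is excluded. So $q=1$, $M=S(\mathfrak a)$, and $Y$ is the kernel of $D=\operatorname{ad}x_1$ on $S(\mathfrak a)$. On $\mathfrak a$ the rank of $D$ is $i+1-\dim Z\ge3$. Since $m\le6$, the table in (C) lists all possible Jordan types. This is case (3).

Suppose $\rho=2$. Then $n=7$, $i=3$ and $Z=kz$. Choose a basis $e_1=z,e_2,\dots,e_7$ adapted to a flag of ideals through $\mathfrak a$. Since $m\geq4$, we have $e_1,\dots,e_4\in\mathfrak a$. Put $z=1$, and let $Y_1$ be the algebra of invariants in $k[e_2,\dots,e_7]$. This does not change the rank of any submatrix of $B$, as the minors are homogeneous. It identifies the component of degree $d$ of $Y$ with the elements of degree at most $d$ in $Y_1$. In particular $Y_1$ has no element of degree one.

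*The first generator.* Let $j$ be minimal such that the columns $2,\dots,j$ of $B$ are dependent. Column 2 is nonzero, and columns $2,3,4$ have rank at most $\rho=2$. So $j\in\{3,4\}$. By (A), Lemma 3(2) applies to $A=k$ and the variables $e_2,\dots,e_j$. After scaling it gives the invariant
$$f=\int P=e_j+\varphi(e_2,\dots,e_{j-1}). \tag{3}$$
Here $P$ is the relation among the columns $2,\dots,j$ with coprime entries. It is a vector of signed minors of size $j-2$ divided by their gcd. Hence $\alpha=\deg f$ is 2 or 3.

*The second generator.* Let $t_1,\dots,t_5$ be the $e_l$ with $l\ne1,j$. Then $k[e_2,\dots,e_7]=A[t_1,\dots,t_5]$ with $A=k[f]$, and $\operatorname{ad}\mathfrak g$ is still triangular. The matrix $B'=([t_l,t_{l'}])$ has rank 4, since row and column $j$ of $B$ depend on the others. By (A) and Lemma 3,
$$Y_1=k[f,g],\qquad g=\int P',\qquad P'_l=\frac{(-1)^l\operatorname{Pf}(B'_l)}{\gcd_l\operatorname{Pf}(B'_l)}. \tag{4}$$
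In this integral $e_j$ is replaced by $f-\varphi$, and $f$ is held constant. Subtract multiples of powers of $f$ from $g$ until $\bar g$ is not a multiple of a power of $\bar f$. Put $\beta=\deg g$, and let $F,G\in Y$ be the homogenizations of $f,g$.

*Homogenizing.* The differentials $df,dg$ span the kernel of the structure matrix of $e_2,\dots,e_7$. So the coefficients of $df\wedge dg$ are proportional to its signed principal Pfaffians of size 4. They are coprime, because the coefficient of $de_j\wedge dt_l$ is $P'_l$. Therefore
$$\deg(df\wedge dg)=4-\deg p.$$

If $\bar f,\bar g$ are algebraically independent, the monomials $f^jg^l$ have independent leading forms. Then $Y=k[z,F,G]$. Moreover $\alpha+\beta=4-\deg p$, so $\alpha=\beta=2$.

Otherwise Lemma 4 applies, and $\gcd(\alpha,\beta)=1$. Let $H$ be the homogenization of $h$. By that lemma, the monomials in $z,F,G,H$ of degree less than $\alpha$ in $G$ form a basis of $Y$. Homogenizing the definition of $h$ gives the stated relation, with $e=\alpha\beta-\deg h\geq 1$. It is monic of degree $\alpha$ in $G$, so it generates all relations. It has no linear term in $z,F,G,H$, so $Y$ is singular and is not a polynomial algebra. ∎

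**Example 6** (#136). The nonzero brackets are
$$[x_1,x_j]=x_{j+1}\ (2\le j\le5),\quad [x_2,x_3]=x_5,\quad [x_2,x_4]=x_6,\quad [x_2,x_5]=-x_7,\quad [x_3,x_4]=x_7.$$
Here $Z=\langle x_6,x_7\rangle$, and the signed Pfaffians are
$$x_7^2,\quad x_6x_7,\quad -x_5x_7-x_6^2,\quad x_4x_7+x_5x_6,\quad x_4x_6-x_3x_7-x_5^2 .$$
They are coprime, so $Y=k[x_6,x_7,w]$ with
$$w=x_1x_7^2+x_2x_6x_7-x_3x_5x_7-x_3x_6^2+\tfrac12x_4^2x_7+x_4x_5x_6-\tfrac13x_5^3 .$$

**Example 7** (#154). The nonzero brackets are
$$[x_1,x_2]=x_4,\quad [x_1,x_j]=x_{j+1}\ (4\le j\le6),\quad [x_2,x_3]=x_5+x_7,\quad [x_3,x_4]=-x_6,\quad [x_3,x_5]=-x_7.$$
Put $x_7=1$. The relation among the columns of $x_6,x_5,x_4$ is $(x_6^2-x_5,-x_6,1)$. Up to a scalar it gives
$$f=x_6^3-3x_5x_6+3x_4.$$
In the variables $x_6,x_5,x_2,x_3,x_1$ we find $P'=\big(x_6+\tfrac13(x_6^3-f),\,-x_5-1,\,1,\,0,\,0\big)$. Up to a scalar it gives
$$g=x_6^4-4x_5x_6^2+4x_4x_6+2x_5^2-2x_6^2+4x_5-4x_2 .$$
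Here $p=1$, so $e=3$. The leading form of $g^3-f^4$ is $-6x_6^{10}$. Thus $Y=k[x_7,F,G,H]$ with $x_7^3H=G^3-F^4+6x_7^2F^2G$, in agreement with [O2, Example 34].

### 3.3 Milovanov's conjecture

**Proof of Theorem 2(2).** We can take $M$ itself unless $\deg u=3$. Assume this, so that $\rho=2$, $q=3$ and $m\le4$. Since $\dim\mathfrak a/Z\geq\rho$, we have $\dim Z\le2$. Choose $y\in\mathfrak a\setminus Z$ with $[\mathfrak g,y]\subset Z$.

If $[\mathfrak g,y]$ were a line, we could assume $[x_2,y]=[x_3,y]=0$. Then $P_1=0$, and $(P_2,P_3)$ would solve a nonzero equation whose coefficients are linear forms. This would give $\deg u\le2$. Hence $Z=[\mathfrak g,y]$ is a plane, $\mathfrak a=Z\oplus ky\oplus kv$, and $[\mathfrak g,v]\subset Z+ky$.

The centralizer of $y$ is an ideal, which we may write as $\mathfrak a+kx_3$. By nilpotency $[\mathfrak g,x_3]\subset\mathfrak a$. The element $z_2=[x_3,v]$ is nonzero by Proposition 5(1), and central by the Jacobi identity. Extend it to a basis $z_1,z_2$ of $Z$, and choose $x_1,x_2$ with $[x_j,y]=z_j$. For $j=1,2$ put
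$$\ell_j=[x_j,v]\in Z+ky,\qquad \mu_j=[x_j,x_3]\in\mathfrak a .$$
Then $P$ is proportional to $(z_2^2,\,-z_1z_2,\,z_1\ell_2-z_2\ell_1)$. Consequently
$$\deg u=3\iff\ell_2\notin kz_2. \tag{5}$$

Let $A=k[z_1,z_2,y]$ and define the quadratic polynomials
$$\Psi_j=\ell_jx_3-\int_0^v\mu_j\,dv,\qquad \Phi=z_2x_1-z_1x_2-\Psi_1 .$$
From $\{x_3,v\}=z_2$ we get $\{\Psi_j,v\}=z_2\ell_j$ and $\{\Psi_j,x_3\}=z_2\mu_j$. Hence
$$\{\Phi,y\}=0,\qquad\{\Phi,v\}=-z_1\ell_2,\qquad\{\Phi,x_3\}=-z_1\mu_2,\qquad\{\Phi,\Psi_2\}=0 .$$

By Lemma 3, the centralizer of $y$ in $S(\mathfrak g)$ is $A[v,x_3][z_2x_1-z_1x_2]=A[\Phi][v,x_3]$. On this ring $\{\Phi,\cdot\}$ is a nonzero triangular $A[\Phi]$-derivation that kills $\Psi_2$. By Lemma 3 again, its kernel is
$$M_1=k[z_1,z_2,y,\Phi,\Psi],\qquad\Psi=\Psi_2/\gcd(\ell_2,\mu_2).$$
These $5=c$ generators are algebraically independent, commute, and have degrees at most two. As $M_1$ is the centralizer of its own elements $y$ and $\Phi$, it is maximal. ∎

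### 3.4 The enveloping algebra

**Proof of Theorem 2(3).** The statement about $Y$ is (B). Since $s$ commutes with $\operatorname{ad}\mathfrak g$, the space $N$ is the centralizer of $\mathfrak a$ in $U(\mathfrak g)$, and it is $\mathfrak g$-stable. Suppose that $s$ is multiplicative on $M$. Then $N$ is commutative, and both maximality statements follow as in 3.1, using right denominators in $D(\mathfrak g)$. Multiplicativity is clear if $M=S(\mathfrak a)$, so let $M=S(\mathfrak a)[u]$.

We first show that $s(bf)=s(f)b$ for $b\in\mathfrak a$ and $f\in M$. For any basis $(e_l)$ of $\mathfrak g$, any $b\in\mathfrak g$ and any $f\in S(\mathfrak g)$,
$$s(bf)=\sum_{j\ge0}\frac{(-1)^j}{(j+1)!}\sum_{l_1,\dots,l_j}s(\partial_{l_1}\cdots\partial_{l_j}f)\,\big(\operatorname{ad}e_{l_1}\cdots\operatorname{ad}e_{l_j}\,b\big).$$
Indeed, for $f$ a power of $x\in\mathfrak g$ this is a homogeneous component of the identity
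$$\frac{d}{dt}e^{x+tb}\Big|_{t=0}=e^x\,\frac{1-e^{-\operatorname{ad}x}}{\operatorname{ad}x}(b),$$
and such powers span $S(\mathfrak g)$.

Use the basis $b_1,\dots,b_m,x_1,\dots,x_q$. For $b\in\mathfrak a$ only the derivatives $\partial/\partial x_l$ contribute, and they preserve $M$. By induction on $\deg f$, summing over $l_1$ turns each term with $j\ge1$ into a combination of elements $s(\{f',b'\})$ with $f'\in M$ and $b'\in\mathfrak a$. These vanish, which proves the claim.

Next, for $x\in\mathfrak g$, comparing degrees gives $\{x,u\}\in ku+S(\mathfrak a)$. As $\operatorname{ad}x$ is nilpotent, $\{x,u\}\in S(\mathfrak a)$. So $\partial/\partial u$ commutes with $\operatorname{ad}\mathfrak g$ on $M$. By (A),
$$\operatorname{trdeg}Y=m-\rho+1>\operatorname{trdeg}S(\mathfrak a)^{\mathfrak g}.$$
Differentiating an element of $Y\setminus S(\mathfrak a)$ repeatedly, we obtain $w=\varphi u+\psi\in Y$ with $\varphi,\psi\in S(\mathfrak a)$ and $\varphi\ne0$.

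By (B) and the claim, $s$ is multiplicative on $S(\mathfrak a)[w]$. For $f,f'\in M$ choose $j$ such that $\varphi^jf$ and $\varphi^jf'$ lie in this subring. Then $\varphi^{2j}s(ff')=\varphi^{2j}s(f)s(f')$, and we may cancel $\varphi^{2j}$. ∎

### 3.5 The two exceptions

**Proof of Theorem 2(4).** Suppose that $\deg u=3$ for every choice of $\mathfrak a$, and keep the notation of 3.3.

The Jacobi identity for $x_1,x_2,v$ shows that $\ell_2\in Z$. It also shows that if $\ell_1\equiv\varepsilon y\pmod Z$, then $[x_1,x_2]\equiv-\varepsilon x_3\pmod{\mathfrak a}$. By (5), rescaling $x_1$ and $z_1$ makes the $z_1$-coefficient of $\ell_2$ equal to 1. Adding a multiple of $y$ to $v$, and then multiples of $x_3$ to $x_1$ and $x_2$, we arrange that $\ell_1=\varepsilon y$ and $\ell_2=z_1$. The Jacobi identity for $x_1,x_2,x_3$ now says that, modulo $Z$,
$$[x_1,x_2]\equiv-\varepsilon x_3+\gamma_2v+\gamma_3y,\qquad\mu_1\equiv\gamma_1v+\gamma_2y,\qquad\mu_2\equiv\gamma_0v+\gamma_1y,$$
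for scalars $\gamma_j$ with $\varepsilon\gamma_0=0$.

If $\gamma_0=\gamma_1=0$, add a multiple of $v$ to $x_3$ so that $\mu_2\in kz_2$. Then $Z+ky+kx_3$ is another abelian ideal of dimension 4. For it, $x_3$ and $\mu_2$ play the roles of $v$ and $\ell_2$, so (5) gives $\deg u\le2$. Hence $(\gamma_0,\gamma_1)\ne(0,0)$ in every such basis.

*Case $\varepsilon\ne0$.* Here $\gamma_0=0$ and $\gamma_1\ne0$. Put $X_1=x_1$, $X_2=x_2$, $X_{j+1}=[X_1,X_j]$ for $2\le j\le5$, and $X_7=-[X_2,X_5]$. This is a basis of $\mathfrak g$, with $Z=\langle X_6,X_7\rangle$ and $[X_3,X_5]=[X_4,X_5]=0$. After rescaling $X_2$ we have
$$[X_2,X_3]=X_5+\sigma X_6+\tau X_7.$$
The Jacobi identity gives $[X_2,X_4]=X_6$ and $[X_3,X_4]=X_7$. Replacing $X_1$ by $X_1+\frac\sigma2X_2$, and rebuilding the basis, makes $\sigma=0$. Replacing $X_2$ by $X_2+\frac\tau2X_4$, with the new $\tau$, then makes $\tau=0$. We obtain the algebra of Example 6, which is #136.

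*Case $\varepsilon=0$.* Identify $Z$ with $V=\mathfrak a/Z$ by $z_1\mapsto v$, $z_2\mapsto-y$. The action on $\mathfrak a$ then identifies the space $W=\mathfrak g/\mathfrak a$ with $\mathfrak{sl}(V)$. The bracket induces an element of $\operatorname{Hom}(\Lambda^2W,V)\cong S^3V\oplus V$. The Jacobi identity cuts out a four-dimensional $SL(V)$-submodule, which must be $S^3V$. The $\gamma_j$ are its weight coordinates. Up to nonzero factors they are therefore the coefficients of a binary cubic, on which changes of basis act through $SL(V)$.

Since we cannot reach $\gamma_0=\gamma_1=0$, this cubic has three distinct roots. Using $SL(V)$ and a common rescaling of the $x_j$ and $z_j$, we may take $(\gamma_0,\gamma_1,\gamma_2,\gamma_3)=(1,0,0,-1)$. Finally, adding $a_jv+a'_jy$ to $x_j$ changes $[x_1,x_3]$, $[x_2,x_3]$ and $[x_1,x_2]$ respectively by
$$a'_3z_1-a_1z_2,\qquad a_3z_1+(a'_3-a_2)z_2,\qquad(a'_2-a_1)z_1-a'_1z_2 .$$
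So the central terms can be removed, leaving $[x_1,x_2]=-y$, $[x_2,x_3]=v$ and $[x_1,x_3]=0$. In the ordered basis $x_2,x_1,x_3,y,v,z_1,z_2$ these are the brackets of #135. ∎

### 3.6 A few observations

*3.6.1.* We have $m=n-q\le n-\rho=c$. So $M=S(\mathfrak a)$ exactly when $\mathfrak g$ has an abelian ideal of dimension $c$, called a CP-ideal in [O2].

*3.6.2.* For #134, the ideal $\mathfrak a=\langle x_3,x_5,x_6,x_7\rangle$ gives $u=x_1x_7-x_2x_6+x_4x_5$. One subalgebra thus has the properties for which [O2] uses two.

*3.6.3.* For #136, the construction of 3.3 with $y=x_5$ and $v=x_4$ gives
$$\Phi=x_1x_7+x_2x_6-x_3x_5+\tfrac12x_4^2,\qquad\Psi=x_4x_5-x_3x_6.$$
Up to scalars, these are the two quadrics of [O2, Example 33].

## References

[AEH] S. S. Abhyankar, P. Eakin, W. Heinzer, On the uniqueness of the coefficient ring in a polynomial ring, J. Algebra 23 (1972), 310–342.

[BL] V. M. Boyko, K. Yu. Leleka, Invariants of seven-dimensional nilpotent Lie algebras, arXiv:2611.41550.

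[D1] J. Dixmier, Sur les représentations unitaires des groupes de Lie nilpotents, II, Bull. Soc. Math. France 85 (1957), 325–388.

[D2] J. Dixmier, Enveloping Algebras, Grad. Stud. Math. 11, Amer. Math. Soc., 1996.

[GY] J. H. Grace, A. Young, The Algebra of Invariants, Cambridge University Press, 1903.

[JS] A. Joseph, D. Shafrir, Polynomiality of invariants, unimodularity and adapted pairs, Transform. Groups 15 (2010), 851–882.

[O1] A. I. Ooms, Computing invariants and semi-invariants by means of Frobenius Lie algebras, J. Algebra 321 (2009), 1293–1312.

[O2] A. I. Ooms, The Poisson center and polynomial, maximal Poisson commutative subalgebras, especially for nilpotent Lie algebras of dimension at most seven, arXiv:1110.0363.

[O3] A. I. Ooms, The polynomiality of the Poisson center and semi-center of a Lie algebra and Dixmier's fourth problem, arXiv:1605.04200.

[O4] A. I. Ooms, The maximal abelian dimension of a Lie algebra, Rentschler's property and Milovanov's conjecture, Algebr. Represent. Theory 23 (2020), 963–999.

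[PPY] D. Panyushev, A. Premet, O. Yakimova, On symmetric invariants of centralisers in reductive Lie algebras, J. Algebra 313 (2007), 343–391.

[PV] V. L. Popov, E. B. Vinberg, Invariant theory, in: Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.

[R] M. Roberts, On the covariants of a binary quantic of the $n$th degree, Quart. J. Pure Appl. Math. 4 (1861), 168–178.

[SU] I. P. Shestakov, U. U. Umirbaev, Poisson brackets and two-generated subalgebras of rings of polynomials, J. Amer. Math. Soc. 17 (2004), 181–196.

[V] M. Vergne, La structure de Poisson sur l'algèbre symétrique d'une algèbre de Lie nilpotente, Bull. Soc. Math. France 100 (1972), 301–335.
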